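\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheoremstyle{hs}{}{}{\rmfamily}{}{\scshape}{.}{ }{}
\theoremstyle{hs}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propApp}{Proposition}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\parto}{(\omega)^\omega}
\newcommand{\open}[1]{(#1)^\omega}
\newcommand{\ceq}{\sqsubseteq}
\newcommand{\seg}{\preccurlyeq}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathbb L^\flat}
\newcommand{\MM}{\mathbb M^\flat}
\newcommand{\bB}{\mathbf B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
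\newcommand{\fH}{\mathfrak H}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}

\begin{document}

\begin{center}
{\Large\bf A $\boldsymbol\sigma$-CENTERED DUAL MATHIAS FORCING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct in $\ZFC$ a system of ultrafilters on finite words which does for partitions of $\omega$ what an ultrafilter does for subsets of $\omega$. The associated forcing is $\sigma$-centered and has pure decision, and every infinite coarsening of a generic partition is generic. It follows that $\kappa$-Suslin sets of partitions are completely dual Ramsey for all $\kappa<\fp$. In particular, Martin's Axiom at $\aleph_1$ gives the dual Ramsey property for $\boldsymbol\Sigma^1_2$ sets, although it is consistent with the dual-shattering number being $\aleph_1$. We also show that Ramseyan ultrafilters are not sufficient for such a theory. Under $\CH$ there is one whose dual Mathias forcing has neither pure decision nor the homogeneity property, and collapses $\omega_1$.
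\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:} {\bf 03E02 05D10} 03E05 03E15 03E17 03E40 03E50}}

\setcounter{section}{-1}
\section{Introduction}

Mathias forcing restricted to a Ramsey ultrafilter is $\sigma$-centered, has pure decision, and has the homogeneity property: infinite subsets of generic sets are generic (cf.\ \cite{Mathias}). If one works with trees, any non-principal ultrafilter will do (cf.\ \cite{Louveau}, \cite{JS} and \cite[Chapter 7]{Todorcevic}). So a forcing with these three features exists in $\ZFC$, and Martin's Axiom, $\MA$, has strong consequences for the Ramsey property.

The dual theory, in which infinite partitions replace infinite sets, was founded by Carlson and Simpson \cite{CS}. To localize dual Mathias forcing, Halbeisen introduced game-filters \cite{Sym} and Ramseyan ultrafilters \cite{RU}. For the dual Ramsey property in the projective hierarchy see \cite{HL}, and for recent work on general Ramsey spaces see \cite{UY} and \cite{Yung}. No counterpart of the $\sigma$-centered theory has emerged, and there were reasons not to expect one. Carlson showed that the dual-tower number is $\aleph_1$ (see \cite[Proposition 4.3]{Matet}). The additivity of the dual Ramsey-null ideal is the dual-shattering number $\fH$ (see \cite{Sha}), and Brendle \cite{Brendle} proved the consistency of $\MA+\fH<\fc$. Accordingly, it is suggested in \cite{RU} that $\MA$ has little bearing on sets of partitions.

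We show that the $\sigma$-centered theory does dualize, and in $\ZFC$. The filters have to live on the finite words of which partitions are made.

\begin{thmA}
There is a $\sigma$-centered forcing $\LL$ adding an infinite partition of $\omega$ which has pure decision and the homogeneity property: every infinite coarsening of a generic partition is generic.
\end{thmA}

\begin{thmB}
Let $\kappa<\fp$. Every $\kappa$-Suslin set of partitions is completely dual Ramsey, and every union of $\kappa$ analytic dual Ramsey-null sets is dual Ramsey-null. In particular, $\MA(\aleph_1)$ for $\sigma$-centered forcings implies that all $\boldsymbol\Sigma^1_2$ sets are completely dual Ramsey.
\end{thmB}

Thus, in Brendle's model the additivity of the dual Ramsey-null ideal fails only because of non-analytic null sets. We also obtain the dual Ramsey property for all $\boldsymbol\Delta^1_3$ sets in a $\sigma$-centered extension of $\mathbf L$.

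Theorems 4.1 and 4.2 of \cite{RU} state that dual Mathias forcing restricted to a Ramseyan ultrafilter has pure decision and the homogeneity property. Their proofs apply the Abstract Ellentuck Theorem to the ultrafilter, which is not a closed space. This gap cannot be filled.

\begin{thmC}
$\CH$ implies that there is a Ramseyan ultrafilter $\cU$ such that $\MM_\cU$ has neither pure decision nor the homogeneity property, and collapses $\omega_1$. In particular, $\cU$ is not a game-filter.
\end{thmC}

Several ingredients are borrowed. The idempotents of Lemma~\ref{lm:idem} are due to Carlson, Hindman and Strauss \cite{CHS}; we include a proof. Taking inverses in the group of a minimal idempotent is a device known from the Hales--Jewett theorem for left-variable words (cf.\ \cite[Chapter 2]{Todorcevic}). Section~\ref{sec:forcing} follows the usual analysis of Laver forcing with ultrafilters (cf.\ \cite{JS}). Running the Galvin--Glazer argument along such trees is known for finite unions (see \cite{FB}, and \cite{Trujillo} for an abstract setting). The new point is the coherent system of Section~\ref{sec:coherent}, which controls all coarsenings of a partition at once.

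We do not settle whether the dual Ramsey property for \emph{all} sets needs an inaccessible cardinal, nor Halbeisen's question whether $\CH$ yields a game-filter.

\section{Partitions and words}

\subsection{Notations and definitions}

For partitions we use the notation of \cite{RU}. The set of partitions of $\omega$ into infinitely many blocks is $\parto$; below, ``partition'' and ``coarsening'' refer to members of this set. The blocks $X(0),X(1),\dots$ of $X$ are listed by their minima, and $Y\ceq X$ means that $Y$ is coarser than $X$. The partition $X\sqcap\{m\}$ results from gluing all blocks of $X$ which meet $m$, and $X\ceq^*Y$ means that $X\sqcap\{m\}\ceq Y$ for some $m$.

A {\bf segment} $s$ is a partition of a natural number $\dom(s)$, and $|s|$ is its number of blocks. We write $s\seg X$ if $s$ is the restriction of $X$ to $\dom(s)$, and $s^*$ for $s\cup\{\{\dom(s)\}\}$. The non-empty sets
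$$\open{s,X}=\{Y\in\parto: s\seg Y\ceq X\}$$
are the {\bf neighborhoods}, and $\open X=\open{\emptyset,X}$. Gluing finitely many blocks of $X$, we can always arrange $s\seg X$ without changing the neighborhood.

A set $C\subseteq\parto$ is {\bf dual Ramsey} if some $\open X$ is contained in $C$ or disjoint from $C$. It is {\bf completely dual Ramsey} if every neighborhood $\open{s,X}$ contains a $Y$ such that $\open{s,Y}$ is contained in $C$ or disjoint from $C$. It is {\bf dual Ramsey-null} if $Y$ can always be chosen with $\open{s,Y}\cap C=\emptyset$.

\subsection{Cutting partitions into words}

Let $[n]=\{0,\dots,n\}$. A surjection between initial segments of $\omega$ is {\bf rigid} if the least preimages of $0,1,2,\dots$ are increasing. We identify a partition $X$ with the rigid surjection $\omega\to\omega$ that takes the value $n$ on the block $X(n)$. The coarsenings of $X$ are then the compositions $h\circ X$ with $h:\omega\to\omega$ a rigid surjection. Segments are identified with finite words in the same way.

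Let $A_n$ be the monoid of finite words over $[n]$, and let $W_n\subseteq A_n$ consist of the words whose first letter is $n$. Cutting $X$ in front of the first occurrence of each letter, we write it uniquely as
$$X=w_0w_1w_2\cdots\qquad(w_n\in W_n).$$
We call $w_n$ the {\bf $n$th word} of $X$; it {\bf starts} at $\min X(n)$. Every such sequence of words is a partition.

Likewise, a segment with $n$ blocks is a sequence $(w_0,\dots,w_{n-1})$ with $w_i\in W_i$. Under extension of these sequences the segments form a countable tree, so we also call them {\bf nodes}. The successors of a node $t$ are the nodes $tw$ with $w\in W_{|t|}$. The branches of the tree are the partitions, and $t$ lies on the branch $X$ if and only if $t^*\seg X$.

\section{Coherent systems of ultrafilters}\label{sec:coherent}

\subsection{On the existence of coherent systems}

Let $S_n=\beta A_n$, with the product given by
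$$B\in pq\iff\{w:w^{-1}B\in q\}\in p,\qquad\text{where }w^{-1}B=\{u:wu\in B\}.$$
Every map $[m]\to[n]$ acts on words letter by letter, and so induces a homomorphism $S_m\to S_n$. We denote it by the same symbol. We use two standard facts about $S=S_n$ (see \cite[Chapters 1 and 2]{HS}).
\begin{itemize}
\item For all $u,v\in S$, the set $uS\cap Sv$ contains a minimal idempotent.
\item If $p$ is a minimal idempotent, then $pSp$ is a group with identity $p$. Hence $p$ is the only idempotent in $pS\cap Sp$.
\end{itemize}

\begin{lm}[cf.\ \cite{CHS}]\label{lm:idem}
There are minimal idempotents $p_n\in S_n$ such that $g(p_m)=p_n$ for every rigid surjection $g:[m]\to[n]$.
\end{lm}

\begin{proof}
For $0\le i<j\le n$, let $g_{ij}:[n]\to[n-1]$ fix the letters below $j$, send $j$ to $i$, and lower the letters above $j$ by one. Every rigid surjection between finite sets is a composition of such maps. For $1\le k\le n$, let $e_k:[n-1]\to[n]$ be the increasing map which omits $k$. Then
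$$g_{ij}\circ e_j=\mathrm{id},\qquad g_{ij}\circ e_k=e_{k-1}\circ g_{ij}\quad\text{for }j<k.$$

By induction on $n$ we choose $p_n$, together with $u^n_k,y^n_k\in S_n$ for $1\le k\le n+1$, such that:
\begin{enumerate}
\item[(1)] $u^n_{n+1}=1$, and for $k\le n$,
$$u^n_k=u^n_{k+1}\,e_k(y^{n-1}_k),\qquad y^n_{k+1}=e_k(y^{n-1}_k)\,y^n_k;$$
\item[(2)] $u^n_ky^n_k=p_n$ and $y^n_kp_n=y^n_k$;
\item[(3)] $g_{ij}(u^n_k)=u^{n-1}_{k-1}$ and $g_{ij}(y^n_k)=y^{n-1}_{k-1}$ for $i<j<k\le n+1$;
\item[(4)] $g_{ij}(p_n)=p_{n-1}$ for $i<j\le n$.
\end{enumerate}
At the same time we choose elements $v^n_k,z^n_k$ satisfying the mirror images of (1)--(3), in which all products are reversed. The computations for these are symmetric. To begin, let $p_0$ be any minimal idempotent and let $y^0_1=z^0_1=p_0$.

Let $n\ge1$. Define the $u^n_k$ by (1), going downward from $k=n+1$, and fix $g=g_{ij}$. We have $g(u^n_{n+1})=1=u^{n-1}_n$. For $j<k\le n$, downward induction gives
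$$g(u^n_k)=u^{n-1}_k\,e_{k-1}\big(g(y^{n-1}_k)\big)=u^{n-1}_k\,e_{k-1}(y^{n-2}_{k-1})=u^{n-1}_{k-1}.$$
This is the first half of (3). One more step gives
\begin{equation*}
g(u^n_j)=u^{n-1}_jy^{n-1}_j=p_{n-1}.\tag{5}
\end{equation*}
As $u^n_1\in u^n_jS_n$, we get $g(u^n_1)\in p_{n-1}S_{n-1}$. Symmetrically, $g(v^n_1)\in S_{n-1}p_{n-1}$.

Now choose a minimal idempotent $p_n\in u^n_1S_n\cap S_nv^n_1$. For each $g=g_{ij}$, the idempotent $g(p_n)$ lies in $p_{n-1}S_{n-1}\cap S_{n-1}p_{n-1}$. This proves (4).

Choose $y^n_1$ with $u^n_1y^n_1=p_n$. Multiplying it by $p_n$ on the right, we may assume $y^n_1p_n=y^n_1$. Define the remaining $y^n_k$ by (1); then (2) holds. By (2), (4) and (5) we have $p_{n-1}\,g(y^n_j)=p_{n-1}$, and therefore
$$g(y^n_{j+1})=y^{n-1}_j\,g(y^n_j)=y^{n-1}_j\,p_{n-1}\,g(y^n_j)=y^{n-1}_j.$$
For $j<k\le n$, upward induction gives
$$g(y^n_{k+1})=e_{k-1}(y^{n-2}_{k-1})\,y^{n-1}_{k-1}=y^{n-1}_k.$$
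This is the second half of (3).
\end{proof}

A {\bf coherent system} is a family of ultrafilters $\cW_{n,a}\in S_n$, for $a\le n<\omega$, such that:
\begin{enumerate}
\item[(a)] $\cW_{n,a}$ contains the set of words with first letter $a$;
\item[(b)] $g(\cW_{m,b})=\cW_{n,g(b)}$ for every rigid surjection $g:[m]\to[n]$;
\item[(c)] $\cW_{n,a}\,\cW_{n,b}=\cW_{n,a}$ for all $a,b\le n$.
\end{enumerate}
By (a) and (c), these ultrafilters are non-principal. We write $\cW_n$ for $\cW_{n,n}$, so that $W_n\in\cW_n$.

\begin{thm}\label{thm:exist}
There is a coherent system.
\end{thm}

\begin{proof}
Take the $p_n$ from Lemma~\ref{lm:idem}. For $a\le n$, let $q_{n,a}$ be the inverse of $p_n\,a\,p_n$ in the group $p_nS_np_n$, and put
$$\cW_{n,a}=a\,q_{n,a}.$$
Then (a) is clear. A rigid surjection $g:[m]\to[n]$ restricts to a group homomorphism $p_mS_mp_m\to p_nS_np_n$ which sends $p_m\,b\,p_m$ to $p_n\,g(b)\,p_n$. Hence $g(q_{m,b})=q_{n,g(b)}$, which gives (b). Finally,
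$$\cW_{n,a}\cW_{n,b}=a\,q_{n,a}\,b\,q_{n,b}=a\,q_{n,a}\,(p_n\,b\,p_n)\,q_{n,b}=a\,q_{n,a}.\qedhere$$
\end{proof}

\subsection{Controlling all coarsenings}

Fix a coherent system. For $B\subseteq A_n$, let
$$B^\star=\{w\in B: w^{-1}B\in\cW_{n,a}\text{ for all }a\le n\}.$$
By (c), $B\in\cW_{n,a}$ implies $B^\star\in\cW_{n,a}$. Since $w^{-1}(B^\star)=(w^{-1}B)^\star$, it follows that
\begin{equation*}
w^{-1}(B^\star)\in\cW_{n,a}\quad\text{for all }w\in B^\star\text{ and }a\le n.\tag{6}
\end{equation*}

A {\bf guide} $\bB$ assigns to each node $t$ a set $B_t\in\cW_{|t|}$ with $B_t\subseteq W_{|t|}$. A partition $X=w_0w_1\cdots$ {\bf obeys $\bB$ from $k$} if $w_n\in B_{(w_0,\dots,w_{n-1})}$ whenever $w_n$ starts at a position $\ge k$.

\begin{prop}\label{prop:key}
For every guide $\bB$ there is a guide $\bB'$ with the following property, which persists in all outer models. If $X$ obeys $\bB'$ from $k$, then every coarsening of $X$ obeys $\bB$ from $k$.
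\end{prop}

\begin{proof}
Let $t$ be a node with $|t|=j$, and let $g:[j]\to[n]$ be a rigid surjection. The word $g(t)$ is again a segment. We define a set $C_{t,g}\in\cW_{n,g(j)}$ by cases.
\begin{itemize}
\item Suppose that $j$ is the only preimage of $n$. Then $r=g(t)$ has $n$ blocks, and we put $C_{t,g}=B_r^\star$.
\item Otherwise $g(t)=rz$, where $r$ is a node with $n$ blocks and $z\in W_n$. Put $C_{t,g}=z^{-1}(B_r^\star)$ if $z\in B_r^\star$, and $C_{t,g}=A_n$ if not. Here we use (6).
\end{itemize}
Let
$$B'_t=\{w\in W_j: g(w)\in C_{t,g}\text{ for all rigid surjections $g$ with domain }[j]\}.$$
There are only finitely many such $g$, so $B'_t\in\cW_j$ by (b).

Suppose that $X=w_0w_1\cdots$ obeys $\bB'$ from $k$, and let $Y=h\circ X$ be a coarsening. Fix $n$, and let $i$ and $i'$ be the least preimages under $h$ of $n$ and $n+1$. The first $n$ words of $Y$ form the node $r=h(w_0\cdots w_{i-1})$, and its $n$th word is $h(w_i\cdots w_{i'-1})$.

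Assume that this word starts at a position $\ge k$. Then so do $w_i,\dots,w_{i'-1}$. For $i\le j<i'$, the restriction of $h$ to $[j]$ is a rigid surjection onto $[n]$. For $j=i$ the first case of the definition applies, and gives $h(w_i)\in B_r^\star$. For $i<j<i'$ the second case applies, with $z=h(w_i\cdots w_{j-1})$. It shows by induction that $h(w_i\cdots w_j)\in B_r^\star$. So the $n$th word of $Y$ lies in $B_r$.

This last argument is valid for arbitrary $X$ and $h$, in any outer model.
\end{proof}

\section{The combinatorics of the forcing $\LL$}\label{sec:forcing}

\subsection{Pure decision}

The conditions of $\LL$ are the trees $T$ of nodes which have a {\bf stem} $r\in T$ such that every node of $T$ is comparable with $r$, and
$$\suc_T(t)=\{w:tw\in T\}\in\cW_{|t|}$$
for all $t\in T$ extending $r$. They are ordered by inclusion, and $[T]$ denotes the set of branches of $T$. The stems of the conditions in a generic filter determine a partition $\dot X$.

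Finitely many conditions with the same stem intersect in a condition with that stem. Hence $\LL$ is $\sigma$-centered.

\begin{thm}\label{thm:pure}
For every $T\in\LL$ and every sentence $\Phi$ of the forcing language, some $T'\le T$ with the same stem decides $\Phi$.
\end{thm}

\begin{proof}
Call a node \emph{positive} if some condition with that stem forces $\Phi$, \emph{negative} if some condition with that stem forces $\neg\Phi$, and \emph{neutral} otherwise. If $\cW_{|t|}$-almost all successors of $t$ are positive, then the union of witnessing trees shows that $t$ is positive. The same holds for negative successors. So almost all successors of a neutral node are neutral.

If the stem of $T$ were neutral, we could thin $T$ to a condition all of whose nodes above the stem are neutral. No extension of that condition could decide $\Phi$, which is absurd. So some condition with the same stem as $T$ decides $\Phi$. Intersect it with $T$.
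\end{proof}

\subsection{The homogeneity property}

In this subsection, $M$ is a transitive model of a sufficiently large fragment of $\ZFC$, and $\LL$ is defined in $M$ from a coherent system of $M$. We call $X$ {\bf generic over $M$} if $G_X=\{T\in\LL:X\in[T]\}$ is a generic filter over $M$. The partition $\dot X$ is forced to be generic in this sense, and its $G_X$ is the generic filter.

\begin{lm}\label{lm:crit}
A partition $X$ is generic over $M$ if and only if it obeys each guide in $M$ from some position.
\end{lm}

\begin{proof}
Any condition can be thinned above its stem so as to follow a given guide. This gives one direction.

For the other direction, note first that $G_X$ is always a filter. Indeed, if $X\in[T]\cap[T']$, then the nodes of $T\cap T'$ comparable with the longer of the two stems form a condition in $G_X$.

Let $D\in M$ be dense, and work in $M$. A node $r$ has rank $0$ if it is the stem of a member of $D$; in this case fix such a member $T_r$. A node $t$ has rank at most $\alpha>0$ if $\cW_{|t|}$-almost all of its successors have rank below $\alpha$. There are only countably many successors, so almost all successors of an unranked node are unranked. An unranked node would therefore be the stem of a condition without extensions in $D$. Hence all nodes have a rank.

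Choose a guide $\bB$ such that for every node $t$:
\begin{itemize}
\item if $t$ has positive rank, then $tw$ has smaller rank for all $w\in B_t$;
\item $B_t\subseteq\suc_{T_r}(t)$ for each of the finitely many initial nodes $r$ of $t$ (including $t$) which have rank $0$ and satisfy $t\in T_r$.
\end{itemize}
Suppose that $X$ obeys $\bB$ from $k$. By the first clause, some node $r$ on $X$ with $\dom(r)\ge k$ has rank $0$. By the second, $X\in[T_r]$. So $G_X$ meets $D$.
\end{proof}

\begin{thm}\label{thm:hom}
If $X$ is generic over $M$, then so is every coarsening of $X$.
\end{thm}

\begin{proof}
Given a guide $\bB\in M$, take $\bB'\in M$ from Proposition~\ref{prop:key}. By Lemma~\ref{lm:crit}, $X$ obeys $\bB'$ from some position. So each coarsening of $X$ obeys $\bB$ from that position. Now apply Lemma~\ref{lm:crit} again.
\end{proof}

Theorems~\ref{thm:exist}, \ref{thm:pure} and \ref{thm:hom} prove Theorem A. The next corollary is the form in which we shall use homogeneity.

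\begin{cor}\label{cor:cube}
Let $T\in\LL$ have stem $r$. There is a $T'\le T$ with stem $r$ such that, for every branch $X$ of $T'$ which is generic over $M$, all members of $\open{r^*,X}$ are generic branches of $T$.
\end{cor}

\begin{proof}
Take a guide $\bB\in M$ with $B_t=\suc_T(t)$ for all $t\in T$ extending $r$, and let $\bB'\in M$ be as in Proposition~\ref{prop:key}. Thin $T$ above $r$ so that it follows $\bB'$. If $X$ is a branch of the resulting tree $T'$, then each $Y\in\open{r^*,X}$ passes through $r$ and obeys $\bB$ from $\dom(r)$. So $Y\in[T]$. If $X$ is generic, then so is $Y$, by Theorem~\ref{thm:hom}.
\end{proof}

\section{Martin's Axiom and the dual Ramsey property}

\subsection{Suslin sets}

A set $C\subseteq\parto$ is {\bf $\kappa$-Suslin} if it is the projection $p[R]$ of the set of branches of a tree $R$ on $\omega\times\kappa$, where $\kappa$ is infinite. This class is closed under continuous preimages. We use Bell's theorem \cite{Bell}: a $\sigma$-centered forcing has a filter meeting any given family of fewer than $\fp$ dense sets.

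First we reduce arbitrary neighborhoods to the whole space, by the trick used in the proof of \cite[Corollary 2.1.3]{RU}.

\begin{lm}\label{lm:transfer}
For each neighborhood $\open{s,X}$ there is a continuous map $\Theta:\parto\to\open{s,X}$ such that:
\begin{enumerate}
\item[(i)] $\open{s,\Theta(Z)}\subseteq\Theta[\open Z]$ for every $Z$;
\item[(ii)] the image of every neighborhood contains a neighborhood.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $s\seg X$ and $n=|s|\ge1$. For a partition $Z$, let $\hat Z$ be the rigid surjection which is the identity on $n$ and sends $n+i$ to the value of $Z$ at $i$. Put $\Theta(Z)=\hat Z\circ X$. If a rigid surjection $h$ is the identity on $n$, then
$$h\circ\Theta(Z)=\Theta(h\circ Z).$$
Every member of $\open{s,\Theta(Z)}$ has this form, which gives (i).

For (ii), let $r\seg Z$, and take $r'\seg\Theta(Z)$ with at least $\max\{n,|r|\}$ blocks. Every member of $\open{r',\Theta(Z)}$ equals $h\circ\Theta(Z)$ for some $h$ which is the identity on $\max\{n,|r|\}$. For such $h$ we have $h\circ Z\in\open{r,Z}$.
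\end{proof}

\begin{thm}\label{thm:suslin}
If $\kappa<\fp$, then every $\kappa$-Suslin set is completely dual Ramsey.
\end{thm}

\begin{proof}
By Lemma~\ref{lm:transfer}(i) it suffices to show that every $\kappa$-Suslin set $C=p[R]$ is dual Ramsey. For a large regular $\theta$, take an elementary submodel of $H(\theta)$ of size $\kappa$ which includes $\kappa+1$ and contains $R$ and a coherent system. Let $M$ be its transitive collapse; the collapse does not move $R$. The forcing $\LL$ of $M$ is $\sigma$-centered. So by Bell's theorem each of its conditions has a branch which is generic over $M$.

By Theorem~\ref{thm:pure}, some $T\in M$ with empty stem decides ``$\dot X\in p[R]$''. Take $T'$ from Corollary~\ref{cor:cube} and a generic branch $X$ of $T'$. Every $Y\in\open X$ is a generic branch of $T$. So the truth value of ``$Y\in p[R]$'' in $M[Y]$ does not depend on $Y$. By the absoluteness of well-foundedness, it is also the truth value in the universe.
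\end{proof}

\begin{thm}\label{thm:null}
A union of fewer than $\fp$ analytic dual Ramsey-null sets is dual Ramsey-null.
\end{thm}

\begin{proof}
Let $N_\xi$, for $\xi<\kappa<\fp$, be such sets. Given $\open{s,X}$, take $\Theta$ from Lemma~\ref{lm:transfer}. By (ii), none of the analytic sets $C_\xi=\Theta^{-1}[N_\xi]$ contains a neighborhood. Let $M$ be as in the previous proof, containing codes for all the $C_\xi$.

No condition $T\in M$ forces $\dot X\in C_\xi$. For otherwise, by Corollary~\ref{cor:cube} and analytic absoluteness, $C_\xi$ would contain a neighborhood $\open{r^*,Z}$, where $r$ is the stem of $T$.

So no partition which is generic over $M$ belongs to any $C_\xi$. If $Z$ is generic, then $\open Z$ misses all the $C_\xi$, by Theorem~\ref{thm:hom}. By (i), $\open{s,\Theta(Z)}$ misses all the $N_\xi$.
\end{proof}

Since $\boldsymbol\Sigma^1_2$ sets are $\aleph_1$-Suslin, Theorem B is proved.

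\subsection{The third projective level}

The following application uses the customary method for $\boldsymbol\Delta^1_3$ regularity properties. Since $\LL$ is $\sigma$-centered, that method is now available for partitions.

\begin{thm}
There is a $\sigma$-centered forcing extension of $\mathbf L$ in which $\fp=\fc=\aleph_2$ and all $\boldsymbol\Delta^1_3$ sets are completely dual Ramsey.
\end{thm}

\begin{proof}
Iterate $\sigma$-centered forcings of size at most $\aleph_1$ with finite support for $\omega_2$ steps. At odd stages use the usual bookkeeping to get $\fp=\aleph_2$. At even stages force with $\LL$. The intermediate models $V_\alpha$ satisfy $\CH$. (To see that the whole iteration is $\sigma$-centered, perform first, if one wishes, only the argument below: it needs this property just for segments of length less than $\omega_2$; the statement about the full extension is explained at the end of the proof.)

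By Lemma~\ref{lm:transfer}(i) it suffices to prove the plain dual Ramsey property. Let $\varphi_0$ and $\varphi_1$ be $\Sigma^1_3$ formulas with real parameters which define complementary sets in the final model. Choose an even $\alpha$ such that $V_\alpha$ contains the parameters and the rest of the iteration forces complementarity. Let $\Phi_i(Y)$ say that some $\sigma$-centered forcing of size at most $\aleph_1$ forces $\varphi_i(Y)$.

A witness to $\varphi_0(\dot X)$ or $\varphi_1(\dot X)$ appears at a bounded stage. A finite support iteration of $\sigma$-centered forcings of length less than $\fc^+$ is $\sigma$-centered. So over $V_\alpha$, the iterand $\LL$ forces $\Phi_0(\dot X)\vee\Phi_1(\dot X)$. By Theorem~\ref{thm:pure}, some $T$ with empty stem forces $\Phi_i(\dot X)$ for a fixed $i$.

Take $T'$ from Corollary~\ref{cor:cube}. As $V_\alpha$ has only $\aleph_1$ guides, the final model contains a branch $X$ of $T'$ which is generic over $V_\alpha$. Let $Y\in\open X$. Then $V_\alpha[Y]\models\Phi_i(Y)$. Collapsing an elementary submodel, we get a transitive model $N\supseteq\omega_1$ of size $\aleph_1$ which contains $Y$ and the parameters, and satisfies $\Phi_i(Y)$. By Bell's theorem, the final model contains a filter $H$ which is generic over $N$ for the witnessing forcing. Then $N[H]\models\varphi_i(Y)$, and $\varphi_i(Y)$ holds by Shoenfield absoluteness.

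Finally, the full iteration has length $\omega_2$ over a model of $\CH$. So ``$\sigma$-centered extension'' is meant here, and in the Introduction, in the sense of a finite support iteration of $\sigma$-centered forcings. In particular it is ccc, and $\omega_1=\omega_1^{\mathbf L}$.
\end{proof}

\section{A Ramseyan ultrafilter without pure decision}

\subsection{A tower of partitions}

We recall the definitions of \cite{RU}. A partition-filter $\cU\subseteq\parto$ is a {\bf Ramseyan ultrafilter} if it has the segment-coloring-property. This property asks that, for each coloring $\pi$ of segments from a certain family of $\fc$ colorings, every $Z\in\cU$ has a coarsening in $\cU$ which is homogeneous for $\pi$. We need only two facts. Every partition has a homogeneous coarsening \cite[Corollary 2.1.4]{RU}, and a filter with this property is maximal \cite[Lemma 2.1.5]{RU}.

The forcing $\MM_\cU$ consists of the pairs $\langle s,X\rangle$ such that $\open{s,X}$ is a neighborhood and $X\in\cU$, ordered by inclusion of the neighborhoods. Its generic partition $\dot Y$ is forced by $\langle s,X\rangle$ to lie in $\open{s,X}$.

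For a sequence of partitions $X_\beta$, put
$$E_\beta=\{\min X_\beta(2i):i\ge1\}.$$

\begin{lm}\label{lm:tower}
Assume $\CH$. There are partitions $X_\beta$, for $\beta<\omega_1$, such that:
\begin{enumerate}
\item[(i)] $X_\beta\ceq^*X_\gamma$ and $E_\gamma\subseteq^*X_\beta(0)$ for all $\gamma<\beta$;
\item[(ii)] $X_{\beta+1}\ceq X_\beta$, and $X_{\beta+1}(0)$ includes all the blocks $X_\beta(2i)$;
\item[(iii)] $\cU=\{Z\in\parto:X_\beta\ceq^*Z\text{ for some }\beta\}$ is a Ramseyan ultrafilter.
\end{enumerate}
\end{lm}

\begin{proof}
List the pairs consisting of a coloring and a partition as $(\pi_\beta,Z_\beta)$, for $\beta<\omega_1$, with each pair occurring cofinally often. Let $X_0$ be arbitrary.

Given $X_\beta$, glue all its blocks of even index together. If $X_\beta\ceq^*Z_\beta$, glue finitely many further blocks to the block of $0$, so that the result is coarser than $Z_\beta$. Let $X_{\beta+1}$ be a coarsening of the result which is homogeneous for $\pi_\beta$. This preserves (i) and ensures (ii) and (iii).

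Let $\alpha$ be a limit ordinal. Fix an increasing sequence $\alpha_i$ cofinal in $\alpha$ and an enumeration $\alpha=\{\gamma_j:j<\omega\}$. Observe that if $X\ceq^*X'$, then each block of $X'$ meets only finitely many blocks of $X$. Recursively choose blocks $b_i\ne X_{\alpha_i}(0)$ of $X_{\alpha_i}$ such that:
\begin{itemize}
\item $b_i$ is disjoint from the earlier $b_j$;
\item for all $j\le i$ with $\gamma_j<\alpha_i$, the set $b_i$ is a union of blocks of $X_{\gamma_j}$ and is disjoint from $E_{\gamma_j}$.
\end{itemize}
By (i) and the observation, all but finitely many blocks of $X_{\alpha_i}$ qualify. Let the blocks of $X_\alpha$ be the $b_i$ and the complement of their union, which contains $0$.

Fix $\gamma<\alpha$. Almost all $b_i$ are unions of blocks of $X_\gamma$, so $X_\alpha\ceq^*X_\gamma$. Moreover, $b_i\cap E_\gamma$ is empty for almost all $i$. It is finite for every $i$: if $\alpha_i>\gamma$ this follows from (i), and if $\alpha_i\le\gamma$ it follows from the observation. Hence $E_\gamma\subseteq^*X_\alpha(0)$.
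\end{proof}

\subsection{The restricted forcing}

Let $\cU$ be as in Lemma~\ref{lm:tower}. For $b\subseteq\omega$, let $\lambda(b)$ be the least $\beta$ such that $b\cap E_\beta$ is infinite, if there is one. We use the same definition in generic extensions.

\begin{lm}\label{lm:lambda}
Let $\langle s,X\rangle\in\MM_\cU$ and $n=|s|\ge1$. For all sufficiently large $\beta<\omega_1$, some extension of $\langle s,X\rangle$ forces $\lambda(\dot Y(n))=\beta$.
\end{lm}

\begin{proof}
We may assume $s\seg X$. For all large $\beta$ there is an $m\ge\dom(s)$ with $X_\beta\sqcap\{m\}\ceq X$. The blocks of $X_\beta$ with minimum at least $m$ are then unions of blocks of $X$, and they are disjoint from $X(0),\dots,X(n-1)$. Let $b$ be the union of those among them which have even index. Let $Z$ be the partition whose blocks are:
\begin{itemize}
\item $X(1),\dots,X(n-1)$ and $b$;
\item the blocks of $X_\beta$ of odd index whose minimum exceeds $\min b$;
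\item one further block, consisting of everything else.
\end{itemize}
Then $s\seg Z\ceq X$ and $Z(n)=b$. By Lemma~\ref{lm:tower}(ii) we have $X_{\beta+1}\ceq^*Z$, so $Z\in\cU$.

Let $t$ be the restriction of $Z$ to $\min b+1$. Then $\langle t,Z\rangle$ extends $\langle s,X\rangle$ and forces
$$b\subseteq\dot Y(n)\subseteq\omega\setminus X_\beta(0).$$
Since $E_\beta\subseteq^*b$, and $E_\gamma\subseteq^*X_\beta(0)$ for all $\gamma<\beta$, it forces $\lambda(\dot Y(n))=\beta$.
\end{proof}

\begin{thm}
The forcing $\MM_\cU$ has neither pure decision nor the homogeneity property, and it collapses $\omega_1$.
\end{thm}

\begin{proof}
Let $s$ be the segment with domain $1$. By Lemma~\ref{lm:lambda}, no condition $\langle s,X\rangle$ decides the sentence ``$\lambda(\dot Y(1))$ is defined and even''. So pure decision fails.

By the same lemma, the ordinals $\lambda(\dot Y(n))$ are forced to be cofinal in the $\omega_1$ of the ground model. So $\omega_1$ is collapsed.

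Finally, the lemma shows that every generic $Y$ has infinitely many blocks $Y(n)$, $n\ge1$, on which $\lambda$ is even, and infinitely many on which it is odd. Keep the former blocks, and glue all others to $Y(0)$. In the resulting coarsening, $\lambda$ is even on every block except possibly the first. So this coarsening is not generic.
\end{proof}

Dual Mathias forcing restricted to a game-filter has pure decision \cite[Theorem 4.3]{Sym}. Hence $\cU$ is not a game-filter, and Theorem C is proved.

\section*{Appendix}

At the end of \cite{RU} it is proposed to study the dual form $\mathfrak{Par}$ of the partition number $\mathfrak{par}=\min\{\mathfrak b,\mathfrak s\}$ of Blass \cite{Blass}. Let $\pi$ be a $2$-coloring of the segments with two blocks. Call $X$ {\bf homogeneous} for $\pi$ if $\pi$ is constant on the two-block nodes which lie on coarsenings of $X$. Call $X$ {\bf almost homogeneous} if some $X\sqcap\{m\}$ is homogeneous. Let $\mathfrak{Par}$ be the least size of a family of colorings for which no partition is simultaneously almost homogeneous.

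\begin{propApp}
$\max\{\fp,\fH\}\le\mathfrak{Par}\le\mathfrak{par}$. In particular, $\MA$ implies $\mathfrak{Par}=\fc$, and $\fH<\mathfrak{Par}$ is consistent.
\end{propApp}

\begin{proof}
The set $N_\pi$ of partitions which are not almost homogeneous for $\pi$ is Borel. We claim that it is dual Ramsey-null. Let $s\seg X$ with $|s|\ge1$, and put $m=\dom(s)$. By \cite[Proposition 2.1.1]{RU}, there is a homogeneous $Z\ceq X\sqcap\{m\}$. Split the blocks $X(1),\dots,X(|s|-1)$ off from $Z(0)$. This gives a $Y\in\open{s,X}$ such that $Y'\sqcap\{m\}\ceq Z$ for all $Y'\ceq Y$, which proves the claim.

By Theorem~\ref{thm:null}, fewer than $\fp$ of the sets $N_\pi$ cannot cover $\parto$. The same holds for fewer than $\fH$ of them, since $\fH$ is the additivity of the ideal \cite{Sha}.

For the upper bound, given $\tau:[\omega]^2\to2$, color a two-block segment $u$ by $\tau(\{\min u(1),\dom(u)\})$. If $X$ is almost homogeneous for this coloring, then the set of minima of its blocks is almost homogeneous for $\tau$.

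The last assertion follows from \cite{Brendle}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell} {\sc M.~G.~Bell:} On the combinatorial principle $P(\fc)$. {\em Fund. Math.} {\bf 114} (1981), 149--157.

\bibitem{Blass} {\sc A.~Blass:} Simple cardinal characteristics of the continuum, in ``Set Theory of the Reals,'' Israel Math. Conf. Proc. {\bf 6} (1993), 63--90.

\bibitem{Brendle} {\sc J.~Brendle:} Martin's axiom and the dual distributivity number. {\em Math. Logic Quart.} {\bf 46} (2000), 241--248.

\bibitem{CHS} {\sc T.~J.~Carlson, N.~Hindman and D.~Strauss:} An infinitary extension of the Graham--Rothschild Parameter Sets Theorem. {\em Trans. Amer. Math. Soc.} {\bf 358} (2006), 3239--3262.

\bibitem{CS} {\sc T.~J.~Carlson and S.~G.~Simpson:} A dual form of Ramsey's Theorem. {\em Adv. Math.} {\bf 53} (1984), 265--290.

\bibitem{FB} {\sc D.~J.~Fern\'andez-Bret\'on:} Stable ordered union ultrafilters and $\mathrm{cov}(\mathcal M)<\fc$. arXiv:1810.08636.

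\bibitem{Sha} {\sc L.~Halbeisen:} On shattering, splitting and reaping partitions. {\em Math. Logic Quart.} {\bf 44} (1998), 123--134.

\bibitem{Sym} {\sc L.~Halbeisen:} Symmetries between two Ramsey properties. {\em Arch. Math. Logic} {\bf 37} (1998), 241--260.

\bibitem{RU} {\sc L.~Halbeisen:} Ramseyan ultrafilters. arXiv:math/0109102.

\bibitem{HL} {\sc L.~Halbeisen and B.~L\"owe:} Techniques for approaching the dual Ramsey property in the projective hierarchy. arXiv:math/0109175.

\bibitem{HS} {\sc N.~Hindman and D.~Strauss:} ``Algebra in the Stone--\v Cech Compactification,'' 2nd ed. De Gruyter, Berlin (2012).

\bibitem{JS} {\sc J.~Ihoda (H.~Judah) and S.~Shelah:} $\Delta^1_2$-sets of reals. {\em Ann. Pure Appl. Logic} {\bf 42} (1989), 207--223.

\bibitem{Louveau} {\sc A.~Louveau:} Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey. {\em Israel J. Math.} {\bf 23} (1976), 97--116.

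\bibitem{Matet} {\sc P.~Matet:} Partitions and filters. {\em J. Symbolic Logic} {\bf 51} (1986), 12--21.

\bibitem{Mathias} {\sc A.~R.~D.~Mathias:} Happy families. {\em Ann. Math. Logic} {\bf 12} (1977), 59--111.

\bibitem{Todorcevic} {\sc S.~Todor\v cevi\'c:} ``Introduction to Ramsey Spaces.'' Princeton University Press, Princeton (2010).

\bibitem{Trujillo} {\sc T.~Trujillo:} From abstract alpha-Ramsey theory to abstract ultra-Ramsey theory. arXiv:1601.03831.

\bibitem{UY} {\sc S.~Unger and C.~Yung:} Projections between Ramsey quasi-orders and topological Ramsey spaces. arXiv:2611.12505.

\bibitem{Yung} {\sc C.~Yung:} Every subset of a topological Ramsey space is Ramsey in the Solovay model. arXiv:2609.11866.

\end{thebibliography}
\end{document}
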